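\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\Hn{\mathbb{H}^n}
\def\H{\mathcal{H}}
\def\G{\mathcal{G}}
\def\F{\mathcal{F}}
\def\Co{\mathbf{C}}
\def\J{J_{\lambda,\Co}}
\def\pa{\partial}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\title[Capillary energy in hyperbolic space]{The capillary isoperimetric inequality outside convex sets in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

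\begin{document}

\begin{abstract}
We prove that a drop lying outside a closed convex subset of hyperbolic space has strictly larger capillary energy than the Euclidean spherical cap with the same volume and contact angle. This is the capillary form of the Cartan--Hadamard inequality in constant negative curvature. It holds in every dimension and for every angle $\theta\in(0,\pi)$, with no assumption on the regularity or on the curvature of the convex set. The constant is optimal for each obstacle, and the lower bound we obtain grows linearly for large volumes. The proof combines a total curvature estimate with a minimization in which the contact angle is one of the unknowns.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Hn$, $n\ge2$, be the hyperbolic space of curvature $-1$, and set $m:=n-1$. We fix a closed convex set $\Co\subsetneq\Hn$ with nonempty interior. To a set $E\subset\Hn\setminus\Co$ with finite volume $|E|$ and finite perimeter we associate its \emph{free area} and its \emph{wetted area},
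\[
A(E):=P(E;\Hn\setminus\Co),\qquad W(E):=\H^m(\pa^*E\cap\pa\Co),
\]
where $\pa^*E$ is the reduced boundary, see \cite{Maggi}. For $\lambda=\cos\theta\in(-1,1)$ the capillary energy of $E$ is
\[
\J(E):=A(E)-\lambda W(E).
\]

The same definitions make sense in $\R^n$, where the optimal lower bound for the energy is now known. Let $\beta(\lambda)$ be the Euclidean volume of the cap $\{x\in\R^n:|x|<1,\ x_n>\lambda\}$. Then outside any convex subset of $\R^n$
\begin{equation}\label{eq:eucl}
\J(E)\ge n\,\beta(\lambda)^{1/n}\,|E|^{m/n},
\end{equation}
and equality is attained by spherical caps on a flat wall. For $\lambda=0$ this is the theorem of Choe, Ghomi and Ritor\'e \cite{CGR07}; see \cite{FM} for the equality case with nonsmooth obstacles and \cite{LWW} for a proof by the ABP method. For $\lambda\ne0$ it was proved by Fusco, Julin and Morini \cite{FJM} for cylinders with planar section, and by Fusco, Julin, Morini and Pratelli \cite{FJMP} in general. An anisotropic version is studied in \cite{Aniso}.

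The question we consider is whether \eqref{eq:eucl} survives in negative curvature, as the Cartan--Hadamard conjecture would suggest. For $\lambda=0$, Choe and Ritor\'e \cite{CR} answered it in Cartan--Hadamard manifolds of dimension three and Choe \cite{Choe} in dimension four, see also \cite{KK}. The Cartan--Hadamard conjecture itself has recently been proved, in dimensions up to nine in \cite{CGW} and in all dimensions in \cite{OAI1,OAI2}. Since \cite{OAI2} applies to CAT(0) spaces, it also gives access to the case $\lambda=0$, by doubling the manifold along $\Co$. Doubling does not account for the wetted area. The proofs in \cite{FJM,FJMP}, on the other hand, compare subdifferentials at different points as subsets of a single vector space, and have no direct analogue in a curved space. We are not aware of any published sharp result for $\lambda\neq0$ and general convex sets in negative curvature. Here we answer the question in $\Hn$, for all $n$, $\lambda$ and $\Co$.

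To state the result, let $\sigma$ be the area of the Euclidean unit sphere $\S^m$, so that $\beta(-1)=\sigma/n$, and set
\begin{equation}\label{eq:bPhi}
b(\lambda):=\Big(\frac{\beta(\lambda)}{\beta(-1)}\Big)^{1/n},\qquad
\Phi(v):=\Big[(\sigma+mv)^{n/m}-\sigma^{n/m}\Big]^{m/n}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\ge2$, $\lambda\in(-1,1)$, and let $\Co\subsetneq\Hn$ be a closed convex set with nonempty interior. Every set $E\subset\Hn\setminus\Co$ of finite volume and finite perimeter satisfies
\begin{equation}\label{eq:main}
\J(E)\ge b(\lambda)\,\Phi(|E|).
\end{equation}
In particular, if $|E|>0$,
\begin{equation}\label{eq:main2}
\J(E)>n\,\beta(\lambda)^{1/n}\,|E|^{m/n}.
\end{equation}
For each $\Co$ and $\lambda$, neither $b(\lambda)$ in \eqref{eq:main} nor the constant in \eqref{eq:main2} can be increased.
\end{theorem}

The function $\Phi$ behaves like the Euclidean isoperimetric profile as $v\to0$ and like $mv$ as $v\to\infty$, just as the isoperimetric profile of $\Hn$ does. For $n=2$ it coincides with the latter. If $W(E)>0$, we may choose $\lambda$ so that the Euclidean cap of volume $|E|$ has base area $W(E)$. Then \eqref{eq:main2} says that the free area of $E$ exceeds that of the Euclidean spherical cap with the same volume and the same wetted area.

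We stress that the comparison in Theorem~\ref{thm:main} is with the Euclidean model, corrected by the explicit function $\Phi$. We do not prove the finer statement that, volume by volume, a totally geodesic wall is the best convex obstacle in $\Hn$.

The main geometric ingredient is a lower bound for the total curvature of the free boundary. In $\R^n$ such a bound is due to Choe, Ghomi and Ritor\'e \cite{CGR06} for $\lambda=0$ and to Fusco and Morini \cite{FM} for general $\lambda$. We denote by $\nu_\Co$ the outer unit normal to $\Co$ and by
\[
f(\lambda):=\frac1\sigma\,\H^m\big(\{\xi\in\S^m:\xi_n>\lambda\}\big)
\]
the fraction of the sphere occupied by a cap of radius $\theta$.

\begin{theorem}\label{thm:curv}
Let $\lambda\in(-1,1)$ and let $\Co\subset\Hn$ be a compact convex set of class $C^1$ with nonempty interior. Let $\Omega\subset\Hn\setminus\Co$ be a nonempty bounded open set such that $\Sigma:=\pa\Omega\setminus\Co$ is of class $C^2$, and let $K$ be the convex hull of $\overline\Omega$. Assume that $\la\zeta,\nu_\Co(x)\ra\le\lambda$ whenever $\zeta$ is the outer unit normal of a hyperplane supporting $K$ at a point $x\in\overline\Omega\cap\Co$. Then the Gauss--Kronecker curvature $\kappa$ of $\Sigma$ satisfies
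\[
\int_{\Sigma\cap\pa K}\kappa\,d\H^m\ge f(\lambda)\big(\sigma+m|K|\big).
\]
\end{theorem}

\subsection{Overview of the proof}

Following Almgren \cite{Almgren} and Kleiner \cite{Kleiner}, see also \cite{CGR07,GS}, we estimate the area of an extremal set from below by means of the total curvature of its convex hull. Suppose that $E$ is smooth, that its free boundary has normalized mean curvature at most $H$, and that it meets $\Co$ at the angle $\theta$. Theorem~\ref{thm:curv} and the arithmetic-geometric mean inequality give
\begin{equation}\label{eq:key0}
H^mA(E)\ge f(\lambda)\big(\sigma+m|E|\big).
\end{equation}
As pointed out in \cite{FJM}, an estimate of this kind does not see the wetted area, and so by itself it does not bound the energy.

We recover $W(E)$ by letting the contact angle vary. If \eqref{eq:main} fails, we minimize
\[
\F(E,\lambda):=A(E)-\lambda W(E)-b(\lambda)\Phi(|E|)
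\]
with respect to \emph{both} $E$ and $\lambda\in[-1,1]$. Minimizing over a whole family of weighted problems at once is close in spirit to Lawlor's unification method \cite{Lawlor}. The minimum is negative, and this rules out $\lambda=\pm1$. Stationarity in $\lambda$ then determines the wetted area, $W(E)=-b'(\lambda)\Phi(|E|)$, and stationarity in $E$ determines $H$. With these values, $\F<0$ contradicts \eqref{eq:key0}. Only inward variations of $E$ are used. The mean curvature bound and Young's law are needed only in a viscosity sense, as is the Neumann condition in \cite{FJM}, so no regularity theory is required.

It remains to explain Theorem~\ref{thm:curv}. Let $K_0$ be the convex hull of the wetted region. At a point of $\pa\Co$ the normal cone of $K_0$ is convex and contains $\nu_\Co$. As in \cite{CGR06,FM}, it follows that the normals making an angle at least $\theta$ with $\nu_\Co$ carry at most the fraction $1-f(\lambda)$ of the total curvature of $K_0$. These normals include all the normals to $K$ at points of $\Co$. In $\Hn$ the total curvature of a convex body is not a constant, but it increases under inclusion, by a result of Borb\'ely \cite{Borbely}. Hence at least the fraction $f(\lambda)$ of the total curvature of $K$ lies on the free boundary.

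\section{Total curvature and contact angle}

In this section we prove Theorem~\ref{thm:curv}, in a form that applies to arbitrary compact sets. In Section~\ref{sec:klein} we express the total curvature through the Euclidean Gauss map of the Klein model. Section~\ref{sec:mono} contains its monotonicity properties and Section~\ref{sec:wet} the estimate on the wetted region.

\subsection{The Klein model}\label{sec:klein}

We identify $\Hn$ with the open unit ball $B\subset\R^n$, endowed with the metric $g$ given by
\[
g^{ij}(x)=(1-|x|^2)(\delta_{ij}-x_ix_j),\qquad \det g=(1-|x|^2)^{-n-1}.
\]
Hyperbolic hyperplanes and convex sets are then the Euclidean ones. A dot denotes the Euclidean scalar product and $\la\cdot,\cdot\ra$ the hyperbolic one. Volumes, areas, gradients and curvatures are hyperbolic unless we say otherwise, and $D_r(x)$ is the geodesic ball of center $x$ and radius $r$. Principal curvatures are positive for a ball oriented by its outer normal.

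For $x\in B$ and $\xi\in\S^m$, the gradient at $x$ of the function $y\mapsto y\cdot\xi$ has length
\[
q(x,\xi):=\sqrt{(1-|x|^2)\big(1-(x\cdot\xi)^2\big)} .
\]
We denote its direction by $\zeta(x,\xi)$, and we introduce the positive continuous functions
\[
a(x,\xi):=q(x,\xi)\sqrt{\det g(x)},\qquad
w(x,\xi):=\frac{1}{q(x,\xi)^n\sqrt{\det g(x)}}=\frac{\sqrt{1-|x|^2}}{\big(1-(x\cdot\xi)^2\big)^{n/2}}.
\]

\begin{lemma}\label{lem:klein}
{\rm(i)} For fixed $x$, the map $\xi\mapsto\zeta(x,\xi)$ is a diffeomorphism of $\S^m$ onto the unit sphere of $T_x\Hn$, with Jacobian $w(x,\xi)$.

{\rm(ii)} On a hypersurface with Euclidean unit normal $\xi$, the hyperbolic area element is $a(x,\xi)$ times the Euclidean one. If the hypersurface is of class $C^2$, its hyperbolic and Euclidean second fundamental forms differ by a positive factor, and the respective Gauss--Kronecker curvatures $\kappa$ and $\kappa_e$ satisfy
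\begin{equation}\label{eq:kappa}
a(x,\xi)\,\kappa=w(x,\xi)\,\kappa_e .
\end{equation}
\end{lemma}

\begin{proof}
Let $L:\R^n\to T_x\Hn$ be the linear map that sends $\xi$ to the gradient of $y\mapsto y\cdot\xi$. In orthonormal bases $|\det L|=(\det g)^{-1/2}$. The Jacobian of $\xi\mapsto L\xi/|L\xi|$ is $|\det L|/|L\xi|^n=w$, and (i) follows.

The formula for the area element follows from the coarea formula. The Christoffel symbols of $g$ are $\Gamma^k_{ij}=(x_i\delta_j^k+x_j\delta_i^k)/(1-|x|^2)$. Thus the hyperbolic and Euclidean Hessians of a defining function agree on tangent vectors, and the hyperbolic second fundamental form is $1/q$ times the Euclidean one. In a Euclidean orthonormal basis of the tangent space the induced hyperbolic metric has determinant $a^2$. Hence $\kappa=q^{-m}a^{-2}\kappa_e$, which is \eqref{eq:kappa}.
\end{proof}

Let $K\subset B$ be a nonempty compact convex set, possibly without interior points, and let $h_K$ be its Euclidean support function. For a.e.\ $\xi\in\S^m$ the function $y\mapsto y\cdot\xi$ has a unique maximum point in $K$, which we call $x_K(\xi)$; it is the Euclidean gradient of $h_K$ at $\xi$, see \cite{Schneider}. If $K=\conv X$ with $X$ compact, then $x_K(\xi)\in X$. For a measurable set $U\subset\S^m$ we put
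\[
\G(K;U):=\int_U w\big(x_K(\xi),\xi\big)\,d\xi,\qquad \G(K):=\G(K;\S^m).
\]
By \eqref{eq:kappa}, if $\pa K$ is smooth with positive principal curvatures, then $\G(K)=\int_{\pa K}\kappa\,d\H^m$. If $K_j\to K$ in the Hausdorff distance, then $x_{K_j}\to x_K$ a.e.\ in $\S^m$. By dominated convergence, $\G(K_j)\to\G(K)$.

\subsection{Monotonicity}\label{sec:mono}

The first assertion of the next lemma is due to Borb\'ely \cite{Borbely}, see also \cite[Corollary~5.2]{GS}. For linear inequalities such as the second one we refer to Gallego and Solanes \cite{GaSo}. We include a proof of both.

\begin{lemma}\label{lem:mono}
Let $K_0\subset K$ be nonempty compact convex subsets of $\Hn$. Then
\[
\G(K_0)\le\G(K)\qquad\text{and}\qquad \G(K)\ge\sigma+m|K|.
\]
\end{lemma}

\begin{proof}
We average both support functions over rotations with the same smooth kernel and add a small positive constant. This preserves the inclusion. By the continuity of $\G$ we may therefore assume that both bodies are smooth, with positive principal curvatures.

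On the boundary of such a body let $S$ be the shape operator, $s_k$ the $k$-th elementary symmetric function of its eigenvalues, and $T_k$ the $k$-th Newton tensor. The tensors $T_0,\dots,T_{m-1}$ are positive definite and divergence free \cite{Reilly}, and
\[
\tr T_{k-1}=(m-k+1)s_{k-1},\qquad \tr(T_{k-1}S)=ks_k .
\]
Let $K_t$ be a smooth family of such bodies, with outer normal speed $V$. Up to a tangential motion, $\pa_tS=-\nabla^2V-VS^2+VI$, and the area element varies at the rate $s_1V$. Since $T_{m-1}S=s_mI$, an integration by parts gives
\begin{equation}\label{eq:var}
\frac{d}{dt}\G(K_t)=\int_{\pa K_t}s_{m-1}V\,d\H^m .
\end{equation}
For the Euclidean Minkowski combinations $K_t=(1-t)K_0+tK$ we have $V\ge0$, because $h_{K_0}\le h_K$. This proves the first inequality.

For the second one, note that $\G(K)=\int_{\pa K}\kappa\,d\H^m$ is invariant under isometries, so we may assume that $0$ is an interior point of $K$. Take $K_t=tK$, $0<t\le1$. Let $r$ be the distance from $0$ and $c:=\cosh r$. Let $u:=\la\nabla c,\nu\ra$, where $\nu$ is the outer normal to $K_t$, so that $0\le u\le c$. Since $|x|=\tanh r$, the Euclidean position field equals $c\nabla c$, whence $V=cu/t$. The Hessian of the restriction of $c$ to $\pa K_t$ is $cI-uS$. Thus, with derivatives taken along $\pa K_t$,
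\[
\dive\big(c\,T_{k-1}\nabla c\big)=\la T_{k-1}\nabla c,\nabla c\ra+(m-k+1)s_{k-1}c^2-ks_k\,cu .
\]
Setting $p_k:=s_k/\binom mk$ and integrating, we get for $1\le k\le m-1$
\[
\int_{\pa K_t}p_k\,cu\,d\H^m\ge\int_{\pa K_t}p_{k-1}\,c^2\,d\H^m\ge\int_{\pa K_t}p_{k-1}\,cu\,d\H^m .
\]
We iterate this inequality and use \eqref{eq:var} to obtain
\[
\frac d{dt}\G(K_t)=m\int_{\pa K_t}p_{m-1}V\,d\H^m\ge m\int_{\pa K_t}V\,d\H^m=m\frac d{dt}|K_t| .
\]
The conclusion follows since $\G(K_t)\to\G(\{0\})=\sigma$ as $t\to0$.
\end{proof}

\subsection{The curvature carried by the wetted region}\label{sec:wet}

In this subsection $\Co$ is a compact convex set of class $C^1$ with nonempty interior and $\lambda\in(-1,1)$. As in \cite{CGR06,FM,FJM}, we first treat finite subsets of $\pa\Co$.

\begin{lemma}\label{lem:cone}
Let $Y\subset\pa\Co$ be nonempty and compact, let $K_0:=\conv Y$, and for a.e.\ $\xi\in\S^m$ set
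\[
\gamma_Y(\xi):=\big\la\zeta(x_{K_0}(\xi),\xi),\,\nu_\Co(x_{K_0}(\xi))\big\ra .
\]
Then
\begin{equation}\label{eq:cone}
\G\big(K_0;\{\gamma_Y\le\lambda\}\big)\le\big(1-f(\lambda)\big)\,\G(K_0).
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $Y$ is finite. For $y\in Y$ let $N_y\subset T_y\Hn$ be the set of outer unit normals to the hyperplanes supporting $K_0$ at $y$. By Lemma~\ref{lem:klein}(i),
\[
\G(K_0)=\sum_{y\in Y}\H^m(N_y),\qquad
\G\big(K_0;\{\gamma_Y\le\lambda\}\big)=\sum_{y\in Y}\H^m\big(\{\zeta\in N_y:\la\zeta,\nu_\Co(y)\ra\le\lambda\}\big).
\]
Fix $y$ and write $\nu=\nu_\Co(y)$. The set $N_y$ consists of the unit vectors of a convex cone, and $\nu\in N_y$ because $K_0\subset\Co$. Hence for every unit vector $\tau\perp\nu$ there is $\alpha(\tau)\in[0,\pi]$ such that, for $0<\alpha<\pi$,
\[
\cos\alpha\;\nu+\sin\alpha\;\tau\in N_y\quad\Longleftrightarrow\quad\alpha\le\alpha(\tau).
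\]
Let $F(\alpha):=\int_0^\alpha\sin^{m-1}t\,dt$, so that $f(\lambda)=F(\theta)/F(\pi)$. For every $\alpha\in[0,\pi]$ we have $F(\min\{\alpha,\theta\})\ge f(\lambda)F(\alpha)$. We take $\alpha=\alpha(\tau)$ and integrate in $\tau$, obtaining
\[
\H^m\big(\{\zeta\in N_y:\la\zeta,\nu\ra>\lambda\}\big)\ge f(\lambda)\,\H^m(N_y).
\]
Summing over $y$ gives \eqref{eq:cone}.

In the general case, choose finite sets $Y_j\subset Y$ converging to $Y$, and put $K_j:=\conv Y_j$. Then $x_{K_j}\to x_{K_0}$ a.e., and since $\nu_\Co$ is continuous, also $\gamma_{Y_j}\to\gamma_Y$ a.e. For $\lambda'\in(\lambda,1)$, Fatou's lemma yields
\[
\G\big(K_0;\{\gamma_Y\le\lambda\}\big)\le\liminf_{j\to\infty}\G\big(K_j;\{\gamma_{Y_j}\le\lambda'\}\big)\le\big(1-f(\lambda')\big)\G(K_0).
\]
We conclude by letting $\lambda'\to\lambda$.
\end{proof}

\begin{proposition}\label{prop:curv}
Let $X\subset\Hn\setminus\operatorname{int}\Co$ be nonempty and compact, and let $K:=\conv X$. Assume that
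\begin{equation}\label{eq:angle}
\la\zeta(x,\xi),\nu_\Co(x)\ra\le\lambda\qquad\text{whenever } x\in X\cap\Co,\ \xi\in\S^m\text{ and } x\cdot\xi=h_K(\xi).
\end{equation}
Then
\[
\G\big(K;\{\xi:x_K(\xi)\notin\Co\}\big)\ge f(\lambda)\,\G(K)\ge f(\lambda)\big(\sigma+m|K|\big).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:mono} only the first inequality needs a proof, and we may assume that $Y:=X\cap\Co$ is not empty. Let $K_0:=\conv Y$. If $x_K(\xi)\in\Co$, then $x_K(\xi)\in Y$. Hence $x_{K_0}(\xi)=x_K(\xi)$, and $\gamma_Y(\xi)\le\lambda$ by \eqref{eq:angle}. Lemmas~\ref{lem:cone} and~\ref{lem:mono} now give
\[
\G\big(K;\{\xi:x_K(\xi)\in\Co\}\big)\le\G\big(K_0;\{\gamma_Y\le\lambda\}\big)\le\big(1-f(\lambda)\big)\G(K_0)\le\big(1-f(\lambda)\big)\G(K).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:curv}}]
We apply Proposition~\ref{prop:curv} to $X=\overline\Omega$. If $x_K(\xi)\notin\Co$, then $x_K(\xi)\in\Sigma\cap\pa K$, and $\xi$ is the Euclidean outer normal of $\Sigma$ at that point. Moreover $\kappa\ge0$ on $\Sigma\cap\pa K$. The area formula for the Euclidean Gauss map of $\Sigma$, together with \eqref{eq:kappa}, shows that $\G(K;\{\xi:x_K(\xi)\notin\Co\})\le\int_{\Sigma\cap\pa K}\kappa\,d\H^m$.
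\end{proof}

\section{The isoperimetric inequality outside convex sets}

We begin with some properties of the functions in \eqref{eq:bPhi}. Differentiating $\Phi^{n/m}$ we find
\begin{equation}\label{eq:Phi}
\Phi(v)\Big(\frac{\Phi'(v)}{m}\Big)^m=\sigma+mv\qquad\text{for }v>0 .
\end{equation}
Since $t\mapsto t^{n/m}$ is strictly convex,
\begin{equation}\label{eq:Phi2}
\Phi(v)>n\,\beta(-1)^{1/n}\,v^{m/n}\qquad\text{for }v>0,
\end{equation}
and the ratio of the two sides tends to $1$ as $v\to0$. The base of the Euclidean unit cap has area $-\beta'(\lambda)$, so the divergence theorem for the position field gives $n\beta=\sigma f+\lambda\beta'$. Equivalently,
\begin{equation}\label{eq:b}
b(\lambda)^m\big(b(\lambda)-\lambda b'(\lambda)\big)=f(\lambda)\qquad\text{for }\lambda\in(-1,1).
\end{equation}

Let $I(v)$ be the perimeter of the geodesic ball of volume $v$, and let $\rho$ be its radius. Then $I\,(I'/m)^m=\sigma\cosh^m\rho\ge\sigma+mv$, by Lemma~\ref{lem:mono}. A comparison with \eqref{eq:Phi} shows that $(I^{n/m})'\ge(\Phi^{n/m})'$, and thus $I\ge\Phi$. Since balls minimize perimeter for given volume in $\Hn$ \cite{Schmidt}, every bounded set of finite perimeter satisfies
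\begin{equation}\label{eq:iso}
P(E)\ge\Phi(|E|).
\end{equation}

\subsection{Inward minimizers}

In this subsection and in the next one we assume that
\begin{equation}\label{eq:reg}
\text{$\Co$ is a compact convex set with nonempty interior and smooth boundary.}
\end{equation}
Let $d$ be the signed distance from $\pa\Co$, positive outside $\Co$. It is smooth and convex on the closure of $\Hn\setminus\Co$. For a bounded set of finite perimeter $E\subset\Hn\setminus\Co$ we have
\begin{equation}\label{eq:per}
P(E)=A(E)+W(E),\qquad P(E\cup\Co)=A(E)+P(\Co)-W(E),
\end{equation}
and by the divergence theorem
\begin{equation}\label{eq:AW}
A(E)-W(E)\ge\int_E\Delta d\ge0 .
\end{equation}
Consequently, for $\lambda\in[-1,1]$,
\begin{equation}\label{eq:split}
\J(E)=\frac{1-\lambda}2P(E)+\frac{1+\lambda}2\big(P(E\cup\Co)-P(\Co)\big)\ge\frac{1-\lambda}2P(E).
\end{equation}

\begin{definition}\label{def:inward}
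Let $\lambda\in(-1,1)$ and $H>0$. A bounded set of finite perimeter $E\subset\Hn\setminus\Co$ with $|E|>0$ is an \emph{inward $H$-minimizer} of $\J$ if for every $H'>H$ there is $\delta>0$ such that
\begin{equation}\label{eq:inward}
\J(E)\le\J(E\setminus G)+mH'|G|
\end{equation}
for all sets of finite perimeter $G\subset E$ with $|G|<\delta$.
\end{definition}

Given such a set $E$, we denote its support by
\[
X:=\{x\in\Hn:|E\cap D_r(x)|>0\text{ for all }r>0\}.
\]
It is a compact subset of $\Hn\setminus\operatorname{int}\Co$, and $|E\setminus X|=0$.

\begin{lemma}\label{lem:density}
If $E$ is an inward $H$-minimizer, then $\liminf_{r\to0}r^{-n}|E\cap D_r(x)|>0$ for every $x\in X$.
\end{lemma}

\begin{proof}
Set $\mu(r):=|E\cap D_r(x)|$. For a.e.\ $r$,
\[
\J(E)=\J(E\setminus D_r(x))+\J(E\cap D_r(x))-2\mu'(r).
\]
We use \eqref{eq:inward} with $H'=2H$, and then \eqref{eq:split}, \eqref{eq:iso} and \eqref{eq:Phi2}. For a.e.\ small $r$ this gives
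\[
c\,\mu(r)^{m/n}\le\J(E\cap D_r(x))\le2\mu'(r)+2mH\mu(r),
\]
with $c=c(n,\lambda)>0$. For small $r$ the last term can be absorbed into the left-hand side. Since $\mu>0$, we obtain $(\mu^{1/n})'\ge c/(4n)$, and the claim follows by integration.
\end{proof}

The next lemma gives the mean curvature bound and one half of Young's law in the viscosity sense.

\begin{lemma}\label{lem:barrier}
Let $E$ be an inward $H$-minimizer of $\J$. Let $\varphi$ be smooth near $x_0\in X$, with $\nabla\varphi(x_0)\ne0$, and assume that the restriction of $\varphi$ to $X$ has a local maximum at $x_0$. Set $Z:=\nabla\varphi/|\nabla\varphi|$.

{\rm(i)} If $x_0\notin\Co$, then $\dive Z(x_0)\le mH$.

{\rm(ii)} If $x_0\in\pa\Co$, then $\la Z(x_0),\nu_\Co(x_0)\ra\le\lambda$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We show that the following two conditions cannot hold together:
\begin{equation}\label{eq:alt}
\dive Z(x_0)>mH;\qquad\quad x_0\notin\Co\ \text{ or }\ \la Z(x_0),\nu_\Co(x_0)\ra>\lambda .
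\end{equation}
This contains (i). Assume that both hold. After subtracting the fourth power of the distance from $x_0$, we may suppose that the maximum is strict. Choose $H'>H$ and a small ball $D$ centered at $x_0$ such that $\dive Z>mH'$ in $D$, $\la Z,\nu_\Co\ra>\lambda$ on the possibly empty set $D\cap\pa\Co$, and $\varphi<\varphi(x_0)$ on $(X\cap\overline D)\setminus\{x_0\}$.

For $t<\varphi(x_0)$ let $D^t:=D\cap\{\varphi>t\}$ and $G:=E\cap D^t$. Then $|G|>0$, and $|G|\to0$ as $t\to\varphi(x_0)$. For $t$ close to $\varphi(x_0)$, the set $X\cap D^t$ is compactly contained in $D$. Denote by $E^{(1)}$ the set of points where $E$ has density one. The outer normal to $G$ equals $-\nu_\Co$ on $\pa\Co$ and $-Z$ on $\{\varphi=t\}$. Hence, for a.e.\ such $t$, the divergence theorem gives
\begin{align*}
mH'|G|<\int_G\dive Z
&\le P(E;D^t\setminus\Co)-\lambda\H^m(\pa^*E\cap\pa\Co\cap D^t)-\H^m\big(E^{(1)}\cap D\cap\{\varphi=t\}\big)\\
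&=\J(E)-\J(E\setminus G).
\end{align*}
This contradicts \eqref{eq:inward}.

\smallskip\noindent
\textbf{Step 2.} Let $x_0\in\pa\Co$, write $\nu=\nu_\Co(x_0)$, and assume by contradiction that $\la Z(x_0),\nu\ra>\lambda$.

If $Z(x_0)=\nu$, then $\varphi-\varphi(x_0)=|\nabla\varphi(x_0)|\,d+O(r^2)$ in $D_r(x_0)$. Thus $0\le d\le Cr^2$ on $X\cap D_r(x_0)$ for small $r$, and $|E\cap D_r(x_0)|=O(r^{n+1})$. This is excluded by Lemma~\ref{lem:density}.

Otherwise $\lambda<\la Z(x_0),\nu\ra<1$. For $\e,M>0$ consider
\[
\psi:=\varphi-\e d+Md^2 .
\]
Since $d\ge0$ on $X$, the restriction of $\psi$ to $X$ also has a local maximum at $x_0$. The gradient $\nabla\psi(x_0)=\nabla\varphi(x_0)-\e\nu$ does not depend on $M$. We fix $\e$ so small that it does not vanish and that its direction $Z'$ satisfies $\lambda<\la Z',\nu\ra<1$. Then
\[
\dive\frac{\nabla\psi}{|\nabla\psi|}(x_0)=c_0+\frac{2M\big(1-\la Z',\nu\ra^2\big)}{|\nabla\psi(x_0)|},
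\]
with $c_0$ independent of $M$. For large $M$ the function $\psi$ satisfies both conditions in \eqref{eq:alt}, which is impossible by Step~1.
\end{proof}

\subsection{The estimate of the free area}

We can now prove \eqref{eq:key0} without any regularity assumption on $E$.

\begin{proposition}\label{prop:area}
Assume \eqref{eq:reg} and let $E$ be an inward $H$-minimizer of $\J$. Then
\[
H^mA(E)\ge f(\lambda)\big(\sigma+m|E|\big).
\]
\end{proposition}

\begin{proof}
Let $K:=\conv X$. Then $|K|\ge|E|>0$, so $K$ has interior points. Lemma~\ref{lem:barrier}(ii), applied to the functions $\varphi(y)=y\cdot\xi$, shows that \eqref{eq:angle} holds.

By Alexandrov's theorem and homogeneity, at a.e.\ $\xi\in\S^m$ the convex function $h_K$ has a second order expansion and its gradient $x_K$ is differentiable, see \cite{Schneider}. Let $R(\xi)\ge0$ be the restriction to $\xi^\perp$ of the Euclidean Hessian of $h_K$. Let $U$ be the set of those points of twice differentiability for which $x_K(\xi)\notin\Co$. By Proposition~\ref{prop:curv},
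\begin{equation}\label{eq:area1}
\G(K;U)\ge f(\lambda)\big(\sigma+m|E|\big).
\end{equation}

We claim that
\begin{equation}\label{eq:area2}
w\big(x_K(\xi),\xi\big)\le H^m\,a\big(x_K(\xi),\xi\big)\det R(\xi)\qquad\text{for all }\xi\in U.
\end{equation}
Fix $\xi\in U$ and $\e>0$, and set $x_0:=x_K(\xi)$ and $R_\e:=R(\xi)+\e I$. For all sufficiently small $p\in\xi^\perp$,
\[
h_K(\xi+p)\le x_0\cdot(\xi+p)+\tfrac12\,p\cdot R_\e p .
\]
Given $y\in K$ close to $x_0$, let $y'$ be the Euclidean projection of $y-x_0$ onto $\xi^\perp$. We use $y\cdot(\xi+p)\le h_K(\xi+p)$ with $p=R_\e^{-1}y'$, and find
\[
\varphi(y):=(y-x_0)\cdot\xi+\tfrac12\,y'\cdot R_\e^{-1}y'\le0=\varphi(x_0).
\]
At $x_0$ the hypersurface $\{\varphi=0\}$ has Euclidean normal $\xi$ and Euclidean shape operator $R_\e^{-1}$. Its hyperbolic principal curvatures at $x_0$ are positive by Lemma~\ref{lem:klein}, and their sum is at most $mH$ by Lemma~\ref{lem:barrier}(i). Therefore their product is at most $H^m$. By \eqref{eq:kappa} we get $w(x_0,\xi)\le H^ma(x_0,\xi)\det R_\e$, and \eqref{eq:area2} follows as $\e\to0$.

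In particular $R(\xi)$ is invertible for $\xi\in U$. This implies that $\xi$ is the only Euclidean outer unit normal to $K$ at $x_K(\xi)$. Indeed, a second normal $\xi'$ would be different from $-\xi$, since $K$ has interior points. Then $h_K$ would be linear on the planar cone spanned by $\xi$ and $\xi'$, and $R(\xi)$ would be singular. Thus $x_K$ is injective on $U$. Being differentiable at each point of $U$, it is Lipschitz on each of countably many measurable sets covering $U$, see \cite[3.1.8]{Federer}. The area formula and Lemma~\ref{lem:klein}(ii) now give
\begin{equation}\label{eq:area3}
\int_Ua\big(x_K(\xi),\xi\big)\det R(\xi)\,d\xi=\H^m\big(x_K(U)\big).
\end{equation}

Finally, $x_K(U)\subset(X\cap\pa K)\setminus\Co$. At a point of $X\cap\pa K$ the set $E$ has positive lower density, by Lemma~\ref{lem:density}, and upper density at most $1/2$, by the convexity of $K$. Such a point belongs to the essential boundary of $E$, which coincides with $\pa^*E$ up to an $\H^m$-null set \cite[Theorem~16.2]{Maggi}. Hence $\H^m(x_K(U))\le A(E)$. Together with \eqref{eq:area1}, \eqref{eq:area2} and \eqref{eq:area3}, this proves the proposition.
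\end{proof}

\subsection{Proof of the main result}

The passage to general obstacles rests on the following lemma, which we prove in the Appendix.

\begin{lemma}\label{lem:approx}
If \eqref{eq:main} holds for all $\Co$ satisfying \eqref{eq:reg} and all bounded sets $E$, then it holds under the assumptions of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
\textbf{Step 1.} We assume \eqref{eq:reg}, fix a geodesic ball $D$, and consider
\[
\F(E,\lambda):=\J(E)-b(\lambda)\Phi(|E|)
\]
for $\lambda\in[-1,1]$ and sets of finite perimeter $E\subset D\setminus\Co$. By Lemma~\ref{lem:approx}, in order to prove \eqref{eq:main} it suffices to show that $\F\ge0$.

Since $W(E)\le P(\Co)$, we have $P(E)\le\J(E)+2P(\Co)$. Thus $\F$ is bounded from below and perimeters are bounded along minimizing sequences. By \eqref{eq:split}, $\J$ is lower semicontinuous with respect to $L^1$ convergence. It is also Lipschitz in $\lambda$, uniformly in $E$, and $b$ is continuous on $[-1,1]$. Hence $\F$ has a minimizer $(E,\lambda)$.

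Assume by contradiction that $\F(E,\lambda)<0$. Then $v:=|E|>0$. We have $b(1)=0$ and $b(-1)=1$, so \eqref{eq:AW} and \eqref{eq:iso} give
\[
\F(E,1)=A(E)-W(E)\ge0,\qquad \F(E,-1)=P(E)-\Phi(v)\ge0 .
\]
Therefore $\lambda\in(-1,1)$, and the derivative of $\F(E,\cdot)$ vanishes at $\lambda$. That is,
\[
W(E)=-b'(\lambda)\Phi(v).
\]
Inserting this in the inequality $\F(E,\lambda)<0$, we obtain
\begin{equation}\label{eq:upper}
A(E)<\big(b(\lambda)-\lambda b'(\lambda)\big)\Phi(v).
\end{equation}

For every set of finite perimeter $G\subset E$, minimality yields
\[
\J(E)\le\J(E\setminus G)+b(\lambda)\big(\Phi(v)-\Phi(v-|G|)\big).
\]
Thus $E$ is an inward $H$-minimizer of $\J$ with $H:=b(\lambda)\Phi'(v)/m$. From \eqref{eq:upper}, \eqref{eq:b} and \eqref{eq:Phi} we deduce
\[
H^mA(E)<b(\lambda)^m\big(b(\lambda)-\lambda b'(\lambda)\big)\,\Phi(v)\Big(\frac{\Phi'(v)}m\Big)^m=f(\lambda)(\sigma+mv).
\]
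This contradicts Proposition~\ref{prop:area}, and \eqref{eq:main} is proved. Inequality \eqref{eq:main2} follows from \eqref{eq:main} and \eqref{eq:Phi2}.

\smallskip\noindent
\textbf{Step 2.} We show that the constants are optimal. Let $\Co$ be as in the statement and choose a point at which $\pa\Co$ is differentiable. We may assume that this point is the center of the Klein model and that the outer normal there is $e_n$. For small $r>0$ set
\[
E_r:=\{x:|x+r\lambda e_n|<r\}\setminus\Co .
\]
After a Euclidean dilation by $1/r$, the rescaled metrics converge locally uniformly to the Euclidean one. On any fixed bounded region, the rescaled boundary of $\Co$ is the graph of a concave function. These functions converge to zero locally uniformly, and hence so do their gradients, where they exist. It follows that
\[
r^{-n}|E_r|\to\beta(\lambda),\qquad r^{-m}\J(E_r)\to\sigma f(\lambda)+\lambda\beta'(\lambda)=n\beta(\lambda).
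\]
So the ratio of the two sides of \eqref{eq:main2} tends to $1$ along $E_r$, and the same is then true of \eqref{eq:main}.
\end{proof}

\begin{remark}
The argument applies also in $\R^n$, with $a=w=1$, $\G=\sigma$ and $\Phi(v)=n\beta(-1)^{1/n}v^{m/n}$. It gives another proof of the inequality \eqref{eq:eucl} of \cite{FJMP}, though not of the characterization of equality obtained there.
\end{remark}

\section{Appendix}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:approx}}]
Let $\Co$ and $E$ be as in Theorem~\ref{thm:main}. We may assume that $0$ is an interior point of $\Co$. Since $|E|<\infty$, there are radii $R_j\to\infty$ such that $\H^m(E^{(1)}\cap\pa D_{R_j}(0))\to0$ and $\H^m(\pa^*E\cap\pa D_{R_j}(0))=0$. The volume, the free area and the wetted area of $E\cap D_{R_j}(0)$ then converge to those of $E$. We may thus assume that $E\subset D_R(0)$ for some $R$. Replacing $\Co$ by $\Co\cap\overline{D_{R+1}(0)}$ changes neither $A(E)$ nor $W(E)$, so we may also assume that $\Co$ is compact. Note that \eqref{eq:per} holds for any compact convex set with nonempty interior.

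Choose sets $\Co_j$ satisfying \eqref{eq:reg} with $\Co\subset\Co_j\subset(1+\e_j)\Co$, where $\e_j\to0$ and the dilation is Euclidean. By \eqref{eq:per} and \eqref{eq:AW} for the obstacle $\Co_j$, we have $P(\Co_j)\le P((1+\e_j)\Co)$. Hence
\begin{equation}\label{eq:app}
\limsup_{j\to\infty}P(\Co_j)\le P(\Co).
\end{equation}
Set $E_j:=E\setminus\Co_j$, and let $A_j$ and $W_j$ be the free and the wetted area of $E_j$ relative to $\Co_j$. By dominated convergence, $|E_j|\to|E|$ and $A_j=P(E;\Hn\setminus\Co_j)\to A(E)$. Moreover $E_j\to E$ and $E_j\cup\Co_j\to E\cup\Co$ in $L^1$. The lower semicontinuity of the perimeter and \eqref{eq:per} give
\begin{align*}
A(E)+W(E)&\le\liminf_{j\to\infty}\,(A_j+W_j),\\
A(E)+P(\Co)-W(E)&\le\liminf_{j\to\infty}\,\big(A_j+P(\Co_j)-W_j\big).
\end{align*}
In view of \eqref{eq:app}, these two inequalities imply $W_j\to W(E)$. Therefore $J_{\lambda,\Co_j}(E_j)\to\J(E)$, and we may pass to the limit in $J_{\lambda,\Co_j}(E_j)\ge b(\lambda)\Phi(|E_j|)$.
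\end{proof}

\end{document}
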